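\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\GN}{\mathbb{G}_N}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tO}{\tau(\mathcal{O})}

\title{Causal inference after propensity score trimming, without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the treatment groups of an observational study overlap poorly, analysts usually discard the units whose estimated propensity score lies outside $[\alpha,1-\alpha]$. For a generalized linear propensity score model, Yang and Ding proved that a smoothed version of the resulting estimator is asymptotically linear. They conjectured that the bootstrap is valid without smoothing if the boundary of the trimmed population has probability zero. We remove the smoothing and settle the conjecture. First, under their boundary hypothesis we give necessary and sufficient conditions for asymptotic linearity and for bootstrap consistency. The conjecture is false, and the percentile interval can have limiting coverage zero. Second, with no density or smoothness assumption on the data, both properties hold for almost every $\alpha$. This is sharp, because they can fail on any given null set. Third, we construct a confidence interval that is uniformly valid with no boundary condition. At every law its length has the smallest order possible for a uniformly valid interval, and it agrees to first order with the Wald interval whenever any uniformly valid interval does.

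\medskip\noindent
Some key words: Asymptotic linearity; Bootstrap; Honest confidence interval; Limited overlap; Non-differentiable parameter.
\end{abstract}

\section{Introduction}

Weighting by the inverse propensity score \citep{rosenbaum1983} is unstable when some units are almost certain to be treated or untreated. A standard remedy is to keep only the units whose estimated score lies between $\alpha$ and $1-\alpha$ \citep{crump2009}. The natural target is then the average effect in the population trimmed by the true score. Inference for it must allow for the error in the trimming rule, which enters through an indicator function. \citet{yang2017} replaced the indicator by a smooth weight with a fixed bandwidth, and proved asymptotic linearity around a correspondingly smoothed estimand. In their Remark 5 they conjectured that the bootstrap also works for the indicator, provided that the true score equals $\alpha$ or $1-\alpha$ with probability zero.

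To our knowledge, later work has left this question open. \citet{khan2025} allow flexible estimation of the score, but their central limit theorem is centered at the effect in the trimmed sample. For the limiting trimmed set, their Theorem 2 isolates a remainder due to the estimated boundary without finding its distribution. \citet{branson2023} extend the smoothed estimand to continuous treatments, and \citet{ma2020} let the cut-off vanish in order to estimate the untrimmed effect. \citet{chen2025} study integrals over estimated upper contour sets under smoothness conditions. The classical theory of statistics with estimated parameters \citep{randles1982} applies if the trimmed effect is assumed to be differentiable in the parameter of the score. It does not say when that assumption holds, or what to do when it fails.

This article treats the unsmoothed estimator and the unsmoothed estimand in the model of \citet{yang2017}. Theorem \ref{t1} finds the distribution of the estimator under the hypothesis of the conjecture, and characterizes asymptotic linearity and bootstrap consistency. Theorem \ref{t2} shows that a set of cut-offs can consist of counterexamples for a single law if and only if it has Lebesgue measure zero. Theorem \ref{t3} drops the hypothesis of the conjecture as well. It gives a uniformly valid interval of optimal order at every cut-off, allowing discrete covariates and atoms on the boundary. All proofs are in the Supplementary Material.

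\section{Notation}

Let $A\in\{0,1\}$ be the treatment, $X\in\mathbb{R}^p$ the covariates, $Y(0)$ and $Y(1)$ the potential outcomes, and $Y=Y(A)$. We observe $N$ independent copies of $(A,X,Y)$. Write $\PN$ for the sample average and $\GN=N^{1/2}(\PN-E)$. Put
\[
\tau(X)=E\{Y(1)-Y(0)\mid X\},\qquad v(X)=\var\{Y(0)\mid X\}+\var\{Y(1)\mid X\},
\]
and fix a cut-off $\alpha\in(0,1/2)$.

\begin{assumption}[Unconfoundedness]\label{a1}
For $a=0,1$, $Y(a)$ and $A$ are independent given $X$.
\end{assumption}

\begin{assumption}[Propensity score model]\label{a2}
We have $\pr(A=1\mid X)=e(U)$ with $U=X'\theta^*$, where $E\|X\|^4<\infty$ and $E(XX')$ is nonsingular. The known function $e$ maps $\mathbb{R}$ onto $(0,1)$ and has derivative $f>0$. Both $\log e$ and $\log(1-e)$ are concave with bounded second and third derivatives, and $f^4/\{e(1-e)\}^3$ is bounded.
\end{assumption}

\begin{assumption}[Outcomes]\label{a3}
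Both potential outcomes have finite variance, and
\[
\nu=E[\{e(U)-\alpha\}_+\{1-\alpha-e(U)\}_+v(X)]>0.
\]
\end{assumption}

The logistic and probit links satisfy Assumption \ref{a2}. The condition $\nu>0$ says only that the outcomes have some noise strictly inside the trimmed population. Let $\hat\theta$ be the maximum likelihood estimator. The score and the information are
\[
s=X\frac{A-e(U)}{e(U)\{1-e(U)\}}f(U),\qquad \I=E(ss').
\]

We treat the simple and the augmented weighting estimators together. Define
\[
D(\theta,\beta)=X'(\beta_1-\beta_0)+\frac{A(Y-X'\beta_1)}{e(X'\theta)}-\frac{(1-A)(Y-X'\beta_0)}{1-e(X'\theta)}.
\]
For the simple estimator, $\hat\beta=\beta^*=0$. For the augmented estimator, $\hat\beta_a$ is the least squares coefficient of $Y$ on $X$ in group $a$, and $\beta_a^*$ is its population version; this regression need not be correctly specified. Write $D=D(\theta^*,\beta^*)$ and $\hat D=D(\hat\theta,\hat\beta)$, so that $E(D\mid X)=\tau(X)$.

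Let $l=e^{-1}(\alpha)$ and $u=e^{-1}(1-\alpha)$. Trimming by the index $X'\theta$ uses the weight $\omega_\theta=1(l\le X'\theta\le u)$, with mean $q_\theta$. The corresponding population and sample effects are
\[
\Psi(\theta)=\frac{E\{\omega_\theta\tau(X)\}}{q_\theta},\qquad
\hat\Psi(\theta)=\frac{\PN(\omega_\theta\hat D)}{\PN\omega_\theta}.
\]
We drop the subscript when $\theta=\theta^*$, and set undefined quantities to zero. The target population is $\mathcal{O}=\{x: l\le x'\theta^*\le u\}$, with boundary $\mathcal{S}=\{x:x'\theta^*\in\{l,u\}\}$. The estimand and its estimator are
\[
\tO=\Psi(\theta^*),\qquad \hat\tau=\hat\Psi(\hat\theta).
\]

Let $T_N=N^{1/2}\{\hat\tau-\tO\}$. The estimator is \emph{asymptotically linear} if $T_N=\GN\varphi+o_p(1)$ for a fixed $\varphi$ with mean zero and finite variance. A dagger marks a quantity computed from a nonparametric bootstrap sample, with $\theta$ and $\beta$ re-estimated. The bootstrap is \emph{consistent} if
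\[
\sup_t\big|\pr\{N^{1/2}(\hat\tau^\dagger-\hat\tau)\le t\mid\text{data}\}-\pr(T_N\le t)\big|=o_p(1).
\]

\section{Main Results}

The error of $\hat\tau$ has two parts. If the target population were known, the influence function would be
\[
\phi=q^{-1}\omega\{D-\tO\}-b_2'\I^{-1}s,\qquad b_2=q^{-1}E(\omega Ds).
\]
It is orthogonal to $s$, and its variance $\sigma^2$ is positive. The effect of estimating the population is described by
\[
g_N(h)=N^{1/2}\{\Psi(\theta^*+N^{-1/2}h)-\Psi(\theta^*)\}.
\]
These functions may be discontinuous, and they may diverge or oscillate as $N$ grows. Let $Z\sim\mathcal{N}(0,1)$ and $H\sim\mathcal{N}(0,\I^{-1})$ be independent.

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and $\pr(X\in\mathcal{S})=0$.
\begin{enumerate}
\item[(a)] We have $\sup_t|\pr(T_N\le t)-\pr\{\sigma Z+g_N(H)\le t\}|\to0$.
\item[(b)] The estimator $\hat\tau$ is asymptotically linear if and only if $g_N(H)=b_1'H+o_p(1)$ for some vector $b_1$. Its influence function is then $\phi+b_1'\I^{-1}s$, and $T_N\to\mathcal{N}(0,V)$ in distribution, where
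\[
V=\sigma^2+b_1'\I^{-1}b_1=q^{-2}E[\omega\{D-\tO\}^2]+b_1'\I^{-1}b_1-b_2'\I^{-1}b_2.
\]
\item[(c)] The bootstrap is consistent if and only if there are nonrandom vectors $b_{1,N}$ such that
\begin{equation}\label{lin}
g_N(H)=b_{1,N}'H+o_p(1+\|b_{1,N}\|).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) does not follow from the weak convergence of $\hat\theta$, because $g_N$ can vary on very fine scales. The proof couples $N^{1/2}(\hat\theta-\theta^*)$ with $H$ at distance $O_p(N^{-1/2})$, using the optimal Wasserstein bound of \citet{bonis2020}. At this distance, $\pr(X\in\mathcal{S})=0$ is the only boundary condition required. For directionally differentiable maps, the link between bootstrap consistency and linearity is due to \citet{dumbgen1993} and \citet{fang2019}, and \citet{beran1997} relates bootstrap consistency to local equivariance. Part (c) assumes no directional derivative, limit distribution or rate of convergence.
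\end{remark}

The following example disproves the conjecture of \citet{yang2017}.

\begin{example}\label{ex}
Take the logistic link, any $\alpha$, $X=(1,U)'$ and $\theta^*=(0,1)'$. Let $U=l(1-W^3)$, where $W$ is uniform on $[-1,1]$. Then $U$ has a density, so $\pr(X\in\mathcal{S})=0$. Let $Y(0)$ be standard normal and independent of $(A,X)$, and let $Y(1)=Y(0)+\sin(2\pi W)$. For $\theta$ near $\theta^*$ we have $\omega_\theta=1(W\ge w)$, where $w^3=\{(l-\theta_1)/\theta_2-l\}/|l|$. Hence
\[
\Psi(\theta)=\frac{\cos(2\pi w)-1}{2\pi(1-w)},\qquad \tO=0,\qquad
N^{-1/6}g_N(h)\to-\pi|h_1/l+h_2|^{2/3}.
\]
Condition \eqref{lin} fails. By \eqref{rep} below, both $N^{1/3}\hat\tau$ and $N^{1/3}\hat\tau^\dagger$ converge in distribution to strictly negative variables. Thus $\hat\tau$ is not root-$N$ consistent. Moreover, $\pr(\hat\tau^\dagger\ge0\mid\text{data})=o_p(1)$, so the percentile interval of any fixed level covers $\tO$ with probability tending to zero.
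\end{example}

Such failures are confined to a null set of cut-offs, however irregular the law of $X$ and the function $\tau(\cdot)$ may be.

\begin{theorem}\label{t2}
(a) Fix a law satisfying Assumptions \ref{a1} and \ref{a2}. For Lebesgue almost every $\alpha$ at which Assumption \ref{a3} holds, $\pr(X\in\mathcal{S})=0$ and $\Psi$ is differentiable at $\theta^*$, with gradient
\[
b_1=\frac{m(l)-m(u)}{q},\qquad m(t)=\frac{\mathrm{d}}{\mathrm{d}t}E[\{\tau(X)-\tO\}X1(U\le t)].
\]
At these cut-offs, $\hat\tau$ is asymptotically linear and the bootstrap is consistent.

(b) Let $\mathcal{E}\subset(0,1/2)$ be any set of Lebesgue measure zero. There is a logistic model with $X=(1,U)'$, $-U$ standard exponential and $|\tau(X)|\le1$ that satisfies Assumptions \ref{a1}--\ref{a3} for all $\alpha$, and in which asymptotic linearity and bootstrap consistency both fail at every $\alpha\in\mathcal{E}$.
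\end{theorem}

\begin{remark}
The term $b_1'\I^{-1}b_1$ is the price of estimating the target population. Remark 1 of \citet{yang2017} argues that its smoothed counterpart vanishes with the bandwidth, because the derivative of the smooth weight tends to zero. That derivative in fact concentrates on the boundary, and the price is in general positive. For instance, take the logistic link, $X=(1,U)'$, $U$ standard normal and $\tau(X)=U$. The first entry of $b_1$ is then $-(2/\pi)^{1/2}u\exp(-u^2/2)/q\ne0$.
\end{remark}

\section{Confidence intervals without boundary conditions}

Theorem \ref{t2} gives no guarantee at a prescribed cut-off such as $\alpha=0.1$, and it is not uniform in the law. We now seek both. Fix $p$, $e$, $\alpha$ and $\gamma\in(0,1/2)$. Call a class $\mathcal{P}$ of laws satisfying Assumptions \ref{a1}--\ref{a3} \emph{bounded} if, over $\mathcal{P}$,
\begin{enumerate}
\item[(i)] $\|\theta^*\|$ and $E\|X\|^4$ are bounded, and $Y(0)^2$ and $Y(1)^2$ are uniformly integrable;
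\item[(ii)] $\nu$ and the smallest eigenvalue of $E(XX')$ are bounded away from zero.
\end{enumerate}
Nothing is assumed about the boundary. An interval $J_N$ is \emph{honest} if, for every bounded class,
\[
\liminf_{N\to\infty}\ \inf_{\mathcal{P}}\ \pr\{\tO\in J_N\}\ge1-\gamma .
\]

Projecting a joint confidence ellipsoid for $\{\theta^*,\tO\}$ gives an honest interval, but it pays for $p+1$ degrees of freedom. The Wald interval pays for one. We interpolate between them with acceptance regions that are the intersection of a ball and a slab. Let $\zeta$ be standard normal in $\mathbb{R}^{p+1}$, let $r_0$ be the $1-\gamma$ quantile of $\|\zeta\|$, and let $z$ be that of $|\zeta_1|$. For $r\ge r_0$, let $c(r)$ be the smallest number such that
\begin{equation}\label{cr}
\pr\{\|\zeta\|\le r,\ |\zeta_1|\le c(r)\}=1-\gamma.
\end{equation}
It decreases continuously from $c(r_0)=r_0$ to $c(\infty)=z$. The data will choose $r$ according to the distance over which $\hat\Psi$ looks linear.

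Let $\hat s$ be the score at $\hat\theta$, and $\hat\I=\PN(\hat s\hat s')$. Let $\hat\phi_\theta$ be the residual from the least squares regression of $\omega_\theta\{\hat D-\hat\Psi(\theta)\}/\PN\omega_\theta$ on $\hat s$, and $\hat\sigma_\theta^2=\PN\hat\phi_\theta^2$. A pair $(\theta,\xi)\in\mathbb{R}^p\times\mathbb{R}$ stands for the hypothesis that $\theta^*=\theta$ and that $\tO$ equals
\[
t(\theta,\xi)=\hat\Psi(\theta)-N^{-1/2}\hat\sigma_\theta\xi.
\]
We test each pair in three steps.

\emph{Step 1.} With $\theta_h=\theta+N^{-1/2}h$, form the local increments of $\hat\Psi$ and remove their correlation with $\xi$:
\[
\Gamma(h)=\hat\sigma_\theta^{-1}\PN\{(\hat\phi_{\theta_h}-\hat\phi_\theta)\hat\phi_\theta\},\qquad
G(h)=N^{1/2}\{\hat\Psi(\theta_h)-\hat\Psi(\theta)\}-\xi\Gamma(h).
\]

\emph{Step 2.} Let $b=\{G(\iota_1),\ldots,G(\iota_p)\}'$, where $\iota_j$ is the $j$th coordinate vector. Set $r=\max(r_0,\rho^{1/2})$, where
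\[
\rho=\sup\big\{x\in(0,\log N]:\ |G(h)-b'h|+|\Gamma(h)|\le1/x\ \text{ for all }\|h\|\le x\big\}.
\]

\emph{Step 3.} With $\hat h=N^{1/2}(\hat\theta-\theta)$, accept the pair if
\begin{equation}\label{acc}
\xi^2+\hat h'\hat\I\hat h\le r^2,\qquad
|\hat\sigma_\theta\xi+b'\hat h|\le c(r)(\hat\sigma_\theta^2+b'\hat\I^{-1}b)^{1/2}.
\end{equation}

Let $\hat C$ be the smallest closed interval containing $t(\theta,\xi)$ for all accepted pairs. It contains $\hat\tau=t(\hat\theta,0)$. Its length is governed by the local modulus
\[
\delta_N(K)=N^{-1/2}+\sup_{\|\theta-\theta^*\|\le KN^{-1/2}}|\Psi(\theta)-\Psi(\theta^*)|.
\]

\begin{theorem}\label{t3}
(a) The interval $\hat C$ is honest.

(b) Fix a law satisfying Assumptions \ref{a1}--\ref{a3} and a sequence $a_N>0$. Under this law the following are equivalent: (i) $\delta_N(K)=O(a_N)$ for every $K$; (ii) $\hat C$ has length $O_p(a_N)$; (iii) some honest interval has length $O_p(a_N)$.

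(c) Suppose in addition that $\pr(X\in\mathcal{S})=0$ and that $\hat\tau$ is asymptotically linear with asymptotic variance $V$. The following are equivalent: (i) $\Psi$ is differentiable at $\theta^*$; (ii) the endpoints of $\hat C$ are $\hat\tau\pm z(V/N)^{1/2}+o_p(N^{-1/2})$; (iii) some honest interval has such endpoints.
\end{theorem}

\begin{remark}
By Theorems \ref{t2}(a) and \ref{t3}(c), honesty costs nothing to first order at almost every cut-off. In Example \ref{ex}, $\hat C$ has length $O_p(N^{-1/3})$, and no honest interval has a smaller order. If an atom on the boundary makes $\Psi$ discontinuous at $\theta^*$, then no honest interval shrinks to a point.
\end{remark}

\begin{remark}
Restricting a nuisance parameter to a confidence region before testing is the idea of \citet{berger1994}, and \citet{chaudhuri2011} combine such a region with an efficient score test. The correction $\xi\Gamma(h)$ is the conditioning device of \citet{andrews2016}. A fixed radius would leave the critical value above $z$. The radius chosen in Step 2 is what makes all three parts of Theorem \ref{t3} hold for one interval. The lower bound in part (b) is a chained two-point argument, in the spirit of \citet{cai2004}.
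\end{remark}

\section{Discussion}

Smoothing is not needed for inference on the trimmed population. The usual estimator and the ordinary bootstrap are valid at almost every cut-off, and $\hat C$ is valid at all of them. Our results require a correctly specified propensity score model of fixed dimension and a cut-off that does not depend on the data. Where $\Psi$ is not differentiable, we determine the optimal order of the length but not an optimal constant. Computing $\hat C$ involves a search over $(\theta,\xi)$ and $h$, which will be demanding for large $p$, and we have not studied its finite-sample performance.

\section*{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

We prove two lemmas and then Theorems \ref{t1}--\ref{t3}. Constants $C$ do not depend on $N$ and may change from line to line. Probabilities are outer probabilities where necessary. A single law satisfying Assumptions \ref{a1}--\ref{a3} forms a bounded class.

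\section{Uniform expansion and Gaussian coupling}

Let $\Theta_N=\{\theta:\|\theta-\theta^*\|\le N^{-1/3}\}$, $H_N=N^{1/2}(\hat\theta-\theta^*)$ and $H_N^\dagger=N^{1/2}(\hat\theta^\dagger-\theta^*)$. Because $D$ may have infinite variance, put
\[
\kappa=1(l-1\le U\le u+1),\qquad \bar D=\kappa D+(1-\kappa)\tau(X).
\]
Then $E(\bar D\mid X)=\tau(X)$ and $|\bar D|\le C\bar Y$, where $\bar Y=1+\|X\|+|Y|+|\tau(X)|$. Define
\[
\phi_\theta=q_\theta^{-1}\big[\omega_\theta\{\bar D-\Psi(\theta)\}-E(\omega_\theta\bar Ds')\I^{-1}s\big].
\]
Each $\phi_\theta$ has mean zero and is orthogonal to $s$, and $\phi_{\theta^*}=\phi$.

\begin{lemma}\label{l1}
Consider any sequence of laws from a bounded class. For large $N$ and $\theta\in\Theta_N$, the quantities $q_\theta$, $E\phi_\theta^2$ and the eigenvalues of $\I$ are bounded and bounded away from zero. Uniformly over $\theta,\vartheta\in\Theta_N$,
\begin{gather}
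H_N=\I^{-1}\GN s+O_p(N^{-1/2}),\label{mle}\\
N^{1/2}\{\hat\Psi(\theta)-\Psi(\theta)\}=\GN\phi_\theta+o_p(1)=O_p(1),\label{exp}\\
\hat\I=\I+o_p(1),\qquad \PN(\hat\phi_\theta\hat\phi_\vartheta)=E(\phi_\theta\phi_\vartheta)+o_p(1).\label{cov}
\end{gather}
Equations \eqref{mle} and \eqref{exp} also hold, unconditionally, for the bootstrap quantities, with $\GN$ replaced by $N^{1/2}(\PN^\dagger-E)$. For a fixed law with $\pr(X\in\mathcal{S})=0$, the functions $\phi_\theta$ and $\phi_\vartheta$ may be replaced by $\phi$ throughout.
\end{lemma}

\begin{proof}
\emph{Bounds.} By Assumption \ref{a2}, $E(\|s\|^4\mid X)\le C\|X\|^4$. Thus $\|s\|^2$, $\bar Y^2$ and $v(X)$ are uniformly integrable. For large $K$, the matrix $E\{XX'1(\|X\|\le K)\}$ is uniformly positive definite, and $U$ is bounded when $\|X\|\le K$. Hence $\I$ and $E\{1(A=a)XX'\}$ are uniformly positive definite, and $\beta^*$ is bounded. For a small $\eta>0$ depending only on the class, $E\{v(X)1(l+\eta\le U\le u-\eta)\}\ge\nu/2$. On this event $\omega_\theta\kappa=1$ unless $\|X\|>\eta N^{1/3}$. So, for large $N$,
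\[
E\phi_\theta^2\ge E\{\var(\phi_\theta\mid A,X)\}\ge E\{\omega_\theta\kappa v(X)\}\ge\nu/4 .
\]
The last inequality and the uniform integrability of $v(X)$ bound $q_\theta$ away from zero. The upper bounds follow.

\emph{Empirical processes.} The products $\omega_\theta\omega_\vartheta$ are indicators of a Vapnik--Chervonenkis class of sets. The maximal inequality of \citet[Theorem 2.14.1]{vw1996} therefore gives, for every square integrable function $k$,
\begin{equation}\label{max}
E\sup_{\theta,\vartheta}|\GN(\omega_\theta\omega_\vartheta k)|\le C(Ek^2)^{1/2}.
\end{equation}
By truncation, $(\PN-E)(\omega_\theta\omega_\vartheta k)=o_p(1)$ uniformly when $k$ is uniformly integrable. Applying \eqref{max} conditionally on the data shows that both facts also hold for $\PN^\dagger$. The arguments below use only these facts and moment bounds for averages, so they cover the bootstrap too.

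\emph{Proof of \eqref{mle}.} The average log-likelihood is concave. At $\theta^*$ its gradient is $\PN s=O_p(N^{-1/2})$ and its Hessian is $-\I+O_p(N^{-1/2})$. Its third derivatives are at most $C\PN\|X\|^3=O_p(1)$ everywhere. For large $K$, with probability close to one, it is therefore smaller on the sphere $\|\theta-\theta^*\|=KN^{-1/2}$ than at the center. So $H_N=O_p(1)$, and expanding the score equation gives \eqref{mle}. Also $\hat\beta=\beta^*+o_p(1)$ by the law of large numbers.

\emph{Proof of \eqref{exp}.} We have $\max_i\|X_i\|=O_p(N^{1/4})$, so $\max_i|X_i'(\hat\theta-\theta^*)|=o_p(1)$. With probability tending to one, every sampled unit with $\omega_\theta=1$ for some $\theta\in\Theta_N$ also has $\kappa=1$. For such units,
\[
\hat D=\bar D+\kappa D_1'(\hat\theta-\theta^*)+\kappa D_2'(\hat\beta-\beta^*)+R,
\]
where $D_1$ and $D_2$ are the gradients of $D(\theta,\beta)$ in $\theta$ and $\beta$ at $(\theta^*,\beta^*)$. Since $D(\theta,\beta)$ is affine in $\beta$,
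\[
|R|\le C\bar Y\|X\|^2\|\hat\theta-\theta^*\|\big(\|\hat\theta-\theta^*\|+\|\hat\beta-\beta^*\|\big),
\]
and the sample average of this bound is $o_p(N^{-1/2})$. We have $\kappa\|D_1\|\le C\bar Y^2$ and $\kappa\|D_2\|\le C\bar Y$. Direct calculation gives $E(D_1\mid X)=-E(Ds\mid X)$ and $E(D_2\mid X)=0$. Hence, uniformly,
\[
\PN(\omega_\theta\kappa D_1)=-E(\omega_\theta\bar Ds)+o_p(1),\qquad \PN(\omega_\theta\kappa D_2)=O_p(N^{-1/2}),\qquad \PN\omega_\theta=q_\theta+o_p(1).
\]
Substitute these and \eqref{mle} into $\hat\Psi(\theta)-\Psi(\theta)=\PN[\omega_\theta\{\hat D-\Psi(\theta)\}]/\PN\omega_\theta$. Together with \eqref{max}, this gives \eqref{exp}.

\emph{Proof of \eqref{cov}.} We have $\|\hat s-s\|\le C\|X\|^2\|\hat\theta-\theta^*\|$, and $\omega_\theta|\hat D-\bar D|\le o_p(1)\bar Y$ uniformly over $\Theta_N$ and the sample. The uniform law of large numbers gives the consistency of $\hat\I$ and of the regression coefficient defining $\hat\phi_\theta$. Thus $\sup_{\Theta_N}\PN(\hat\phi_\theta-\phi_\theta)^2=o_p(1)$. Applying the same law to $\phi_\theta\phi_\vartheta$ gives \eqref{cov}.

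\emph{The last claim.} For $\theta\in\Theta_N$, $\omega_\theta=\omega$ outside the event $B_N=\{\min(|U-l|,|U-u|)\le N^{-1/3}\|X\|\}$. If $\pr(X\in\mathcal{S})=0$, then $\pr(B_N)\to0$. So $q_\theta$, $\Psi(\theta)$ and $E(\omega_\theta\bar Ds)$ converge uniformly to their values at $\theta^*$, and $\sup_{\Theta_N}E(\phi_\theta-\phi)^2\to0$. Applying \eqref{max} to $k=\bar D1_{B_N}$ and $k=1_{B_N}$ gives $\sup_{\Theta_N}|\GN(\phi_\theta-\phi)|=o_p(1)$.
\end{proof}

The next lemma uses Theorem 1 of \citet{bonis2020} in the following form. If $W\in\mathbb{R}^d$ has mean zero and identity covariance, then $\GN W$ can be coupled with a standard normal vector $\zeta$ so that
\begin{equation}\label{bonis}
E\|\GN W-\zeta\|^2\le C_dN^{-1}E\|W\|^4,
\end{equation}
where $C_d$ depends only on $d$.

\begin{lemma}\label{l2}
Under the conditions of Theorem \ref{t1}, let $\psi$ have mean zero and variance $\varsigma^2<\infty$, and be orthogonal to $s$. For each $N$ we can construct $(Z,H)$ and a copy $(Z^\dagger,H^\dagger)$ of it such that, up to $o_p(1)$ terms,
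\begin{gather*}
\GN\psi=\varsigma Z,\qquad H_N=H,\qquad g_N(H_N)=g_N(H),\\
N^{1/2}(\PN^\dagger-\PN)\psi=\varsigma Z^\dagger,\qquad g_N(H_N^\dagger)=g_N(H+H^\dagger).
\end{gather*}
Here $(Z^\dagger,H^\dagger)$ is independent of $(\text{data},Z,H)$, and the bootstrap sample is independent of $(Z,H)$ given the data.
\end{lemma}

\begin{proof}
First let $\varsigma>0$ and $E\psi^4<\infty$. Apply \eqref{bonis} to $W=(\psi/\varsigma,\I^{-1/2}s)$ and write $\zeta=(Z,\I^{1/2}H)$. The sample covariance of $W$ is the identity plus $O_p(N^{-1/2})$, and its sample fourth moment is $O_p(1)$. Given the data, and independently of $\zeta$, apply \eqref{bonis} to the standardized empirical law of $W$. This gives a conditionally standard normal $\zeta^\dagger=(Z^\dagger,\I^{1/2}H^\dagger)$ with $N^{1/2}(\PN^\dagger-\PN)W=\zeta^\dagger+O_p(N^{-1/2})$. By \eqref{mle},
\[
H_N=H+O_p(N^{-1/2}),\qquad H_N^\dagger=H+H^\dagger+O_p(N^{-1/2}).
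\]

Let $\Omega$ be the event that $\|H\|\le K$ and $\|H_N-H\|\le KN^{-1/2}$. For $\theta,\vartheta\in\Theta_N$,
\[
|\Psi(\theta)-\Psi(\vartheta)|\le CE[\{1+|\tau(X)|\}|\omega_\theta-\omega_\vartheta|].
\]
On $\Omega$, the weights at $\theta^*+N^{-1/2}H$ and at $\hat\theta$ can differ at a point $x$ only if $x\ne0$ and, for $t=l$ or $t=u$,
\[
|N^{1/2}(x'\theta^*-t)+x'H|\le KN^{-1/2}\|x\|.
\]
For fixed $x$ this has probability at most $CKN^{-1/2}$, because $x'H/\|x\|$ has a uniformly bounded density. On $\Omega$ it also forces $|x'\theta^*-t|\le2KN^{-1/2}\|x\|$. By Fubini's theorem,
\[
E\{|g_N(H_N)-g_N(H)|1_\Omega\}\le CK\sum_{t\in\{l,u\}}E\big[\{1+|\tau(X)|\}1(|U-t|\le2KN^{-1/2}\|X\|)\big].
\]
The right side tends to zero by dominated convergence, since $\pr(X\in\mathcal{S})=0$. As $K$ is arbitrary, $g_N(H_N)=g_N(H)+o_p(1)$. The same argument applies to $H_N^\dagger$ and $H+H^\dagger$.

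The functions $\psi$ just treated are dense in $L_2$ among those allowed in the lemma: truncate, center and project off $s$, noting that $\psi=0$ is a limit of multiples of $\phi$. An $L_2$ error of $\eta$ changes $\GN\psi$, $N^{1/2}(\PN^\dagger-\PN)\psi$ and $\varsigma$ by at most $\eta$ in root mean square. Letting $\eta$ decrease to zero slowly enough with $N$ proves the general case.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\emph{Part (a).} Lemma \ref{l1}, and Lemma \ref{l2} with $\psi=\phi$, give
\begin{equation}\label{rep}
\begin{split}
T_N&=\GN\phi+g_N(H_N)+o_p(1)=\sigma Z+g_N(H)+o_p(1),\\
N^{1/2}(\hat\tau^\dagger-\hat\tau)&=\sigma Z^\dagger+g_N(H+H^\dagger)-g_N(H)+o_p(1).
\end{split}
\end{equation}
The density of $\sigma Z+g_N(H)$ is at most $(2\pi\sigma^2)^{-1/2}$. So the $o_p(1)$ term is negligible in the Kolmogorov distance, which proves (a).

\emph{Part (b).} If $g_N(H)=b_1'H+o_p(1)$, then $g_N(H_N)=b_1'H_N+o_p(1)$ by Lemma \ref{l2}. Equations \eqref{mle} and \eqref{rep} then give the stated influence function. Conversely, let $T_N=\GN\varphi+o_p(1)$. Decompose $\varphi-\phi=b_1'\I^{-1}s+\psi$ with $\psi$ orthogonal to $s$. Then $g_N(H_N)-b_1'H_N-\GN\psi=o_p(1)$. Lemma \ref{l2} for this $\psi$ gives $g_N(H)-b_1'H-\varsigma Z=o_p(1)$. If $\varsigma>0$, the left side has density at most $1/\varsigma$, which is impossible. So $\varsigma=0$, as required.

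\emph{Part (c).} After a linear change of the argument of $g_N$, we may take $H$ to be standard normal. Let $F_N(t;h)=\pr\{\sigma Z+g_N(h+H)\le t\}$, $F_N(t)=F_N(t;0)$, and
\[
\Delta_N(h)=\sup_t|F_N(t;h)-F_N\{t-g_N(h)\}|.
\]
Condition on the data and $(Z,H)$ in the second line of \eqref{rep}, and use the density bound again. The bootstrap distribution function at $t$ is $F_N\{t+g_N(H);H\}+o_p(1)$, uniformly in $t$. So the bootstrap is consistent if and only if $\Delta_N(H)=o_p(1)$.

Suppose that \eqref{lin} holds. By absolute continuity it also holds with $H+H^\dagger$ in place of $H$. Both the sampling law and the bootstrap law are then within Kolmogorov distance $o_p(1)$ of $\mathcal{N}(0,\sigma^2+\|b_{1,N}\|^2)$, so the bootstrap is consistent.

Conversely, suppose that $\Delta_N(H)=o_p(1)$. Condition \eqref{lin} says that
\[
\inf_bE\min\{1,|g_N(H)-b'H|/(1+\|b\|)\}\to0,
\]
so it suffices to verify it along a further subsequence of any given subsequence. We may thus assume that $\Delta_N(h)\to0$ on a set $\mathcal{H}$ of full Lebesgue measure. We include $0$ in $\mathcal{H}$, since $\Delta_N(0)=0$. The total variation distance between the laws of $h+H$ and $\tilde h+H$ is at most $\|h-\tilde h\|$. Hence, for $h,\tilde h\in\mathcal{H}$,
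\begin{equation}\label{shift}
\sup_t|F_N\{t-g_N(h)\}-F_N\{t-g_N(\tilde h)\}|\le\|h-\tilde h\|+o(1).
\end{equation}
Let $d_N\ge\sigma$ be the interquartile range of $F_N$. If $|g_N(h)-g_N(\tilde h)|=ad_N>0$, then $\lceil1/a\rceil$ intervals of this length cover the interquartile interval. One of them has probability at least $\min(a,1)/4$, which is therefore a lower bound for the left side of \eqref{shift}. It follows that
\[
\limsup_N\ |g_N(h)-g_N(\tilde h)|/d_N\le4\|h-\tilde h\|
\]
when $\|h-\tilde h\|<1/4$. Chaining through points of the dense set $\mathcal{H}$ extends this to all $h,\tilde h\in\mathcal{H}$. A diagonal argument on a countable dense subset now gives a subsequence along which $g_N/d_N\to g$ on $\mathcal{H}$, where $g$ is Lipschitz on $\mathbb{R}^p$ and $g(0)=0$. We may also assume that $\sigma/d_N\to\sigma_\infty\in[0,1]$.

For $h\in\mathcal{H}$, the convergence $\Delta_N(h)\to0$ implies that $\sigma_\infty Z+g(h+H)-g(h)$ and $\sigma_\infty Z+g(H)$ have the same law. Taking means and using continuity,
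\[
Eg(h+H)=g(h)+Eg(H)\qquad(h\in\mathbb{R}^p).
\]
Fix $y$. The bounded function $k(h)=g(h+y)-g(h)$ satisfies $k(h)=Ek(h+H)$, and by iteration $k(h)=Ek(h+n^{1/2}H)$ for all $n$. The total variation bound gives $|k(h)-k(0)|\le2n^{-1/2}\|h\|\sup|k|$, so $k$ is constant. Thus $g$ is additive and continuous, that is, $g(h)=b'h$.

With $b_{1,N}=d_Nb$ we have $g_N(H)-b_{1,N}'H=o_p(d_N)$. If $b\ne0$, this is \eqref{lin}. If $b=0$, then $\sigma_\infty>0$, because laws with interquartile range one cannot converge to a point mass. Then $d_N$ is bounded and \eqref{lin} holds again. \qed

\section{Proof of Theorem \ref{t2}}

\emph{Part (a).} Let $k\ge0$ be a function of $X$ with $E\{k(1+\|X\|)^2\}<\infty$. Define finite measures on the line, one of them vector-valued, by
\[
\lambda(B)=E\{k(1+\|X\|)^21(U\in B)\},\quad \mu(B)=E\{kX1(U\in B)\},\quad \lambda_Q(B)=E\{k1(X\in Q,U\in B)\},
\]
where $Q$ ranges over the half-open dyadic cubes. By Lebesgue's theorem, the distribution functions of these countably many measures all have finite derivatives at almost every $t$. Fix such a $t$, and denote the derivatives by dots. There is an $M<\infty$ such that $\lambda([t-x,t+x])\le Mx$ for all $x>0$. We claim that, as $y\to0$ in $\mathbb{R}^p$,
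\begin{equation}\label{diff}
E[k\{1(U+X'y\le t)-1(U\le t)\}]=-\dot\mu'y+o(\|y\|),
\end{equation}
and that the same holds with strict inequalities.

Let $K=2^J$, and tile $[-K,K)^p$ by dyadic cubes $Q$ with centers $x_Q$ and a common diameter at most $\eta$. For $X\in Q$, the event $\{U+X'y\le t\}$ and its strict version lie between the events $\{U\le t-x_Q'y\pm\eta\|y\|\}$. The contribution of $Q$ to the left side of \eqref{diff} thus differs from $-\dot\lambda_Qx_Q'y$ by at most $\dot\lambda_Q\eta\|y\|+o(\|y\|)$. Also $\sum_Q\dot\lambda_Q\le M$. Outside the cubes, $\|X\|\ge K$, and the two indicators differ only if $|U-t|\le\|X\|\|y\|$. Splitting according to $2^j\le\|X\|<2^{j+1}$ bounds this contribution by
\[
\sum_{j\ge J}4^{-j}\lambda\big([t-2^{j+1}\|y\|,\ t+2^{j+1}\|y\|]\big)\le4M\|y\|/K.
\]
Finally, $\|\mu(B)-\sum_Qx_Q\lambda_Q(B)\|\le(\eta+1/K)\lambda(B)$ for all $B$, so $\|\dot\mu-\sum_Qx_Q\dot\lambda_Q\|\le(\eta+1/K)M$. The remainder in \eqref{diff} is therefore at most $M(2\eta+5/K)\|y\|+o(\|y\|)$. Letting $\eta\to0$ and $K\to\infty$ proves the claim.

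Apply the claim to $k=1$ and to the positive and negative parts of $\tau(X)$. The moment condition holds by the Cauchy--Schwarz inequality. Since $e$ is continuously differentiable, it maps null sets to null sets. Hence, for almost every $\alpha$, neither $l$ nor $u$ is exceptional. The law of $U$ then has no atom at $l$ or $u$. Writing $\omega_\theta=1(X'\theta\le u)-1(X'\theta<l)$ shows that the numerator and the denominator of $\Psi$ are differentiable at $\theta^*$. The quotient rule gives the gradient $b_1$. Then $g_N(h)\to b_1'h$ for all $h$, and Theorem \ref{t1} applies.

\emph{Part (b).} We use nested open sets, as in the construction of non-differentiable Lipschitz functions by \citet{zahorski1946}. Write $|\cdot|$ for Lebesgue measure. The set $e^{-1}(\mathcal{E})\subset(-\infty,0)$ is null. Choose open subsets $\mathcal{U}_1\supset\mathcal{U}_2\supset\cdots$ of $(-\infty,0)$ that contain it, with $|\mathcal{U}_1|\le1$ and $|\mathcal{U}_{j+1}\cap B|\le2^{-j}|B|$ for each component $B$ of $\mathcal{U}_j$. On $B\setminus\mathcal{U}_{j+1}$, let $\tau_0=1$ in the left half of $B$ and $\tau_0=-1$ in the right half. Let $\tau_0=0$ elsewhere. Take $\theta^*=(0,1)'$, let $Y(0)$ be standard normal and independent of $(A,X)$, and let $Y(1)=Y(0)+\tau_0(U)$. Assumptions \ref{a1}--\ref{a3} hold for every $\alpha$, and $\pr(X\in\mathcal{S})=0$.

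Fix $\alpha\in\mathcal{E}$. Near $\theta^*$ we have $\Psi(\theta)=\Psi_0\{(l-\theta_1)/\theta_2\}$, where $\Psi_0(t)=E\{\tau_0(U)\mid U\ge t\}$. This function is Lipschitz near $l$, and almost everywhere
\[
\frac{\mathrm{d}\Psi_0(t)}{\mathrm{d}t}=\frac{\Psi_0(t)-\tau_0(t)}{\exp(-t)-1}.
\]
So on each bounded set the $g_N$ are Lipschitz with a common constant for large $N$. If \eqref{lin} held, then $b_{1,N}$ would be bounded, and $g_N(h)-b_{1,N}'h$ would tend to zero uniformly on bounded sets.

Let $(x_j-d_j,x_j+d_j)$ be the component of $\mathcal{U}_j$ that contains $l$, so that $d_j\to0$. Integrating the derivative over its two halves gives
\[
d_j^{-1}\{\Psi_0(x_j+d_j)-2\Psi_0(x_j)+\Psi_0(x_j-d_j)\}\to\frac{2}{\exp(-l)-1}\ne0 .
\]
For $N=\lfloor d_j^{-2}\rfloor$, the left side is, up to a factor tending to one, a second difference of $g_N$ at three equally spaced collinear points in $\{\|h\|\le2\}$. Second differences of linear functions vanish, so \eqref{lin} fails. Parts (b) and (c) of Theorem \ref{t1} complete the proof. \qed

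\section{Proof of Theorem \ref{t3}}

\emph{Honesty.} Take any sequence of laws from a bounded class. Consider the pair with $\theta=\theta^*$ and $\xi=N^{1/2}\{\hat\Psi(\theta^*)-\tO\}/\hat\sigma_{\theta^*}$, for which $t(\theta,\xi)=\tO$. Let $\Xi=(\xi,\hat\I^{1/2}H_N)$, and let $n$ be the unit vector in the direction of $(\hat\sigma_{\theta^*},\hat\I^{-1/2}b)$. The pair is accepted exactly when
\[
\Lambda=\max\{\|\Xi\|/r,\ |n'\Xi|/c(r)\}\le1.
\]
Put $\Gamma_N(h)=E\{(\phi_{\theta_h}-\phi)\phi\}/\sigma$ and $\psi_h=\phi_{\theta_h}-\phi-\Gamma_N(h)\phi/\sigma$. Each $\psi_h$ is orthogonal to both $\phi$ and $s$. By Lemma \ref{l1}, up to terms that are $o_p(1)$ uniformly in $\|h\|\le\log N$,
\begin{equation}\label{null}
\Xi=\GN(\phi/\sigma,\I^{-1/2}s),\quad G(h)=g_N(h)+\GN\psi_h,\quad \Gamma(h)=\Gamma_N(h),\quad \hat\sigma_{\theta^*}=\sigma,\quad\hat\I=\I.
\end{equation}

We check that $\Lambda$ depends continuously on these inputs. Suppose that $G$ and $\Gamma$ change by at most $\eta$ in the supremum norm. Then $b$ changes by at most $p^{1/2}\eta$, and the nondecreasing function
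\[
x\mapsto\sup_{\|h\|\le x}\{|G(h)-b'h|+|\Gamma(h)|\}
\]
changes by at most $(2+p^{1/2}x)\eta$ at $x$. For each $K$, it follows that $1/\min(\rho,K)$ changes by at most $(2+p^{1/2}K)\eta$. So $1/r$ and $1/c(r)$ are uniformly continuous in $(G,\Gamma)$. The vector $n$ is uniformly continuous in $(\hat\sigma_{\theta^*},\hat\I,b)$ when $\hat\sigma_{\theta^*}$ and the eigenvalues of $\hat\I$ lie in a compact subset of $(0,\infty)$, however large $b$ is. For bounded $\Xi$, the statistic $\Lambda$ is therefore uniformly continuous in the inputs \eqref{null}, with a modulus that depends on neither $N$ nor $g_N$.

Regard $(X,\bar D,s)$ as the observation. All functions to which $\GN$ is applied in \eqref{null} are bounded linear combinations of at most two members of the fixed class
\[
\{\omega_\theta(a_1\bar D+a_2)+a_3's:\ \theta\in\mathbb{R}^p,\ \|(a_1,a_2,a_3)\|\le1\}.
\]
This class has a finite uniform entropy integral, and the square of its envelope $1+|\bar D|+\|s\|$ is uniformly integrable. It is therefore Donsker uniformly in the law \citep[Theorem 2.8.3]{vw1996}. That is, the bounded Lipschitz distance between $\GN$ and the Gaussian process with the same covariance tends to zero uniformly. Let $\Lambda^\circ$ be computed from the right sides of \eqref{null} with this Gaussian process in place of $\GN$. Since $\Xi=O_p(1)$, the continuity just shown gives, for each $\eta\in(0,1)$,
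\[
\pr(\Lambda\le1)\ge\pr(\Lambda^\circ\le1-\eta)-o(1).
\]
In the Gaussian version, orthogonality makes $\Xi$ standard normal and independent of $(r,n)$. By \eqref{cr} and rotation invariance, $\pr(\Lambda^\circ\le1\mid r,n)=1-\gamma$. Shrinking a subset of $\mathbb{R}^{p+1}$ by the factor $1-\eta$ multiplies its standard normal probability by at least $(1-\eta)^{p+1}$. Hence $\pr(\Lambda^\circ\le1-\eta)\ge(1-\eta)^{p+1}(1-\gamma)$. Letting $\eta\to0$ proves (a). It also shows that (ii) implies (iii) in both (b) and (c).

\emph{Part (b), (i) implies (ii).} By Lemma \ref{l1}, on an event of probability arbitrarily close to one, a constant $K_0$ bounds $\|H_N\|$, $\|\hat\I^{-1/2}\|$, and the suprema over $\Theta_N$ of $\hat\sigma_\theta$ and $N^{1/2}|\hat\Psi(\theta)-\Psi(\theta)|$. We work on this event. An accepted pair has $|\xi|\le r$ and $\|\hat h\|\le K_0r$, with $r\le(\log N)^{1/2}$ for large $N$. In particular $\theta\in\Theta_N$. Choose $L\ge\max(1,r_0^2)$ so that $K_0\rho^{1/2}+1\le\rho/2$ whenever $\rho>L$.

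If $\rho\le L$, then $\xi$ and $\hat h$ are bounded, so $|t(\theta,\xi)-\tO|\le C\delta_N(K)$ for constants $C$ and $K$. If $\rho>L$, then $x=\rho/2$ satisfies the condition in Step 2. Since $|\xi|\le\rho^{1/2}$, this gives
\[
|N^{1/2}\{\hat\Psi(\theta_h)-\hat\Psi(\theta)\}-b'h|\le2\rho^{-1/2}\qquad(\|h\|\le\|\hat h\|+1).
\]
Let $\hat b$ have entries $N^{1/2}\{\hat\Psi(\hat\theta+N^{-1/2}\iota_j)-\hat\tau\}$; it does not depend on the pair. Taking $h=\hat h$ and $h=\hat h+\iota_j$ shows that $|\hat b_j-b_j|\le4\rho^{-1/2}$. Taking $h=\hat h$ also shows that $N^{1/2}\{\hat\tau-t(\theta,\xi)\}$ is within $2\rho^{-1/2}$ of $\hat\sigma_\theta\xi+b'\hat h$. By \eqref{acc},
\begin{equation}\label{len}
N^{1/2}|\hat\tau-t(\theta,\xi)|\le c(r)(\hat\sigma_\theta^2+\hat b'\hat\I^{-1}\hat b)^{1/2}+C\rho^{-1/2}.
\end{equation}
Both $N^{-1/2}\|\hat b\|$ and $|\hat\tau-\tO|$ are at most $C\delta_N(K_0+1)$. Combining the two cases, $\hat C$ has length at most $C\delta_N(K)$ for some $C$ and $K$, and this is $O(a_N)$.

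\emph{Part (b), (iii) implies (i).} Let $J_N$ be honest with length $O_p(a_N)$. Let $Q_h$ be the law of the sample when $\theta^*$ is replaced by $\theta^*+N^{-1/2}h$ and the law of $\{X,Y(0),Y(1)\}$ is kept fixed. Under $Q_h$ the estimand is $\Psi(\theta^*+N^{-1/2}h)$. For $\|h\|\le K$ and large $N$, the underlying laws form a bounded class, because $\nu$ is continuous in the parameter. The bounded second derivatives in Assumption \ref{a2} give the Kullback--Leibler bound $\mathrm{KL}(Q_h,Q_{\tilde h})\le C\|h-\tilde h\|^2$.

Take any sequence with $\|h_N\|\le K$. Divide the segment from $0$ to $h_N$ into a fixed number of equal steps. By Pinsker's inequality, this number can be chosen so that the laws at consecutive points $h$ and $\tilde h$ have total variation distance at most $(1-2\gamma)/2$. Let $B$ be the event that $J_N$ contains the estimands at both points. By honesty, $Q_h(B)\ge(1-2\gamma)/2-o(1)$. The data processing inequality gives
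\[
Q_h(B)\log\{1/Q_0(B)\}\le\mathrm{KL}(Q_h,Q_0)+\log2,
\]
so $Q_0(B)$ is bounded away from zero. The two estimands therefore differ by $O(a_N)$. Summing over the steps gives $\Psi(\theta^*+N^{-1/2}h_N)-\Psi(\theta^*)=O(a_N)$.

It remains to show that $N^{-1/2}=O(a_N)$. Choose $a\in\{0,1\}$ with $E[\omega\,\var\{Y(a)\mid X\}]>0$. Reweight the conditional law of $Y(a)$ given $X$ by
\[
1+\eta N^{-1/2}\big[\arctan Y(a)-E\{\arctan Y(a)\mid X\}\big],
\]
where $\eta>0$ is small and fixed. These laws form a bounded class, and the divergence of the sample from $Q_0$ is at most $\pi^2\eta^2$. The estimand moves by
\[
\eta N^{-1/2}q^{-1}E[\omega\,\mathrm{cov}\{Y(a),\arctan Y(a)\mid X\}]>0
\]
in absolute value. A single step of the preceding argument shows that this is $O(a_N)$.

\emph{Part (c), (i) implies (ii).} Now $g_N(h)\to b_1'h$ uniformly on bounded sets. By the last claim of Lemma \ref{l1}, $\hat b\to b_1$ and $\sup_{\Theta_N}|\hat\sigma_\theta-\sigma|\to0$ in probability. Likewise, $\Gamma(h)\to0$ and $G(h)\to b_1'h$ in probability, uniformly over bounded $(h,\hat h,\xi)$. So $b\to b_1$ and $\rho\to\infty$ in probability, uniformly over bounded $(\hat h,\xi)$. For any fixed $L$, an accepted pair with $\rho\le L$ has bounded $(\hat h,\xi)$. With probability tending to one there is thus no such pair. Hence the infimum of $\rho$ over accepted pairs tends to infinity in probability, and \eqref{len} gives
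\[
\sup_{t\in\hat C}N^{1/2}|\hat\tau-t|\le zV^{1/2}+o_p(1).
\]
For the reverse bound, take $0<z_1<z$ and the two pairs with $(\xi,\hat h)=\pm z_1V^{-1/2}(\sigma,\I^{-1}b_1)$. Since $r\ge r_0\ge c(r)\ge z$, both satisfy \eqref{acc} with probability tending to one. For them, $N^{1/2}\{\hat\tau-t(\theta,\xi)\}\to\pm z_1V^{1/2}$ in probability. Letting $z_1$ increase to $z$ proves (ii).

\emph{Part (c), (iii) implies (i).} Let $h_N\to h$. The likelihood expansion in Lemma \ref{l1} gives $\log(\mathrm{d}Q_{h_N}/\mathrm{d}Q_0)=h'\GN s-h'\I h/2+o_p(1)$ under $Q_0$. By Theorem \ref{t1}(b) and Le Cam's third lemma, $N^{1/2}\{\hat\tau-\Psi(\theta^*)\}\to\mathcal{N}(b_1'h,V)$ under $Q_{h_N}$. By contiguity, the expansion of the endpoints also holds under $Q_{h_N}$. The estimand is now $\Psi(\theta^*)+N^{-1/2}g_N(h_N)$, so the coverage probability is
\[
\pr\big[\,|Z+V^{-1/2}\{b_1'h-g_N(h_N)\}|\le z\,\big]+o(1).
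\]
Honesty forces $g_N(h_N)\to b_1'h$. Thus $g_N(h)\to b_1'h$ uniformly on bounded sets. For $y\to0$, taking $N=\lfloor\|y\|^{-2}\rfloor$ and $h=N^{1/2}y$ gives $\Psi(\theta^*+y)-\Psi(\theta^*)=b_1'y+o(\|y\|)$. \qed

\end{document}
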